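\documentclass[prd,eqsecnum,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Cm}{\mathsf{C}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Killing fields as the only lasting constraints on the motion of freely-falling extended bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A freely-falling body can alter its motion by varying its quadrupole moment. At each instant, the available forces and torques are restricted by the local symmetries of Harte and Dwyer, which often outnumber the Killing fields. This paper determines which restrictions survive over a finite time. In every vacuum spacetime, and for an open dense set of initial states, only the Killing constraints do. An arbitrarily small quadrupole moment can produce any sufficiently small change in final position, momentum, and spin which preserves the Killing charges. A change of size $\delta$ requires a moment of order at most $\delta^{1/2}$, and certain pp-waves show that this exponent is optimal. Outside a Kerr black hole, a moment of order $\delta$ suffices for every initial state and every algebraic spin supplementary condition. No such condition can therefore yield a new conserved quantity for arbitrary quadrupoles. The Newtonian analog of the general result is shown to be false.
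\end{abstract}

\maketitle

\section{Introduction}

The way in which a small body falls is not fixed by its initial data. At quadrupolar order and beyond, gravitational forces and torques depend on internal structure, and stress-energy conservation does not dictate how that structure evolves \cite{Dixon74}. A spacecraft can therefore maneuver by changing its shape \cite{Wisdom,Harte07,HarteGaffney,Harte20}. This paper asks where such a spacecraft can go.

One limitation is classical: Each Killing field gives rise to a charge which no body can change \cite{Dixon70}. Further limitations were found by Harte in type D spacetimes \cite{Harte20}. Harte and Dwyer \cite{HD} then identified all universal constraints on quadrupolar forces and torques. Each comes from a ``local symmetry,'' an infinitesimal Poincar\'e transformation which preserves the curvature at the body's location. Kerr, for example, has two Killing fields but four local symmetries. More recently, Harte and Ramond \cite{HR} showed that octupole moments can generically produce torques in type D spacetimes which quadrupoles cannot.

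Those constraints concern a single instant. They do not say whether a forbidden change can be assembled from a sequence of permitted ones, or whether a local symmetry conceals a conservation law. Generalized Carter and R\"udiger constants are known for bodies with special structures \cite{Rudiger,CDV,Ramond}. On the other hand, Grant and Flanagan \cite{GF} have shown, under fairly general assumptions, that the Carter constant does not extend to arbitrary conserved stress-energy tensors. For the intermediate case of an arbitrary quadrupole, it was suggested in \cite{HD} that a suitable spin supplementary condition might lead to a new constant.

We show that in any vacuum spacetime, and for generic initial states, only the Killing constraints last. An arbitrarily small quadrupole moment can bring a body to every state which is sufficiently near its unperturbed final state and has the same Killing charges (Theorem~\ref{T1}). The time allowed can be arbitrarily short, and no higher moments are needed. We also find the optimal general relation between the size of the change and the size of the moment. It follows that the Killing charges are essentially the only quantities conserved for all quadrupoles.

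More can be said outside a Kerr black hole, where the result holds for all initial states and all algebraic spin supplementary conditions (Theorem~\ref{T2}). This answers the suggestion of \cite{HD} negatively for such conditions. It also implies that arbitrarily weak quadrupoles can make finite changes to the Carter constant of a bound orbit.

We use two established tools. One is Killing transport and its integrability conditions \cite{Kostant,Nomizu,Geroch}. The other is a second-order criterion from control theory, associated with Goh \cite{Goh} and with Agrachev and Sarychev \cite{AS}. What is new is that the Bianchi identity forces this criterion to be met in every Petrov type.

Sect.~\ref{Sec:Newt} introduces the problem in Newtonian gravity, where the analogous result fails. Sect.~\ref{Sec:GR} derives the relativistic results and applies them to Kerr and to pp-waves. Appendix~\ref{App:Control} proves the control criterion, and Appendix~\ref{App:Alg} contains the algebra which depends on the Petrov type. We use Wald's sign conventions and consider test bodies in the quadrupole approximation. As in \cite{HD}, the quadrupole moment is freely specifiable.

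\section{Net motion in Newtonian gravity}
\label{Sec:Newt}

Newtonian gravity shows why one might expect local symmetries to be evaded over time, and also why that expectation needs a proof.

\subsection{Local symmetries which persist}

A body with mass $M$, center of mass $\gamma_t$, momentum $p=M\dot\gamma_t$, and spin $S$ obeys $\dot p=-M\nabla\Phi+F$ and $\dot S=N$. Let $\mathcal{E}_{ab}=-\nabla_a\nabla_b\Phi$. If a Euclidean Killing field $\Xi$ has value $\xi$ at $\gamma_t$ and angular velocity $\omega$, the quadrupolar force and torque satisfy \cite{HD}
\begin{equation}
\xi\cdot F+\omega\cdot N=\tfrac12 Q^{ab}\Lie_\Xi\mathcal{E}_{ab}.
\label{NewtF}
\end{equation}
Local symmetries are those $\Xi$ for which this vanishes for all quadrupole moments $Q^{ab}$.

Now linearize about a trajectory with $Q^{ab}=0$. If $\omega$ is constant and $\ddot\xi_a=\mathcal{E}_{ab}\xi^b$,
\begin{equation}
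\frac{d}{dt}\big(\xi\cdot\delta p-M\dot\xi\cdot\delta\gamma+\omega\cdot\delta S\big)=\xi\cdot F+\omega\cdot N.
\end{equation}
Every linear function of the final perturbation has the form in parentheses. A constraint on net motion at first order therefore requires a local symmetry which also solves these differential equations. Most do not.

\subsection{A constraint which is not a conservation law}
\label{Sec:NewtEx}

There are exceptions. Let $\zeta=y+iz$, and on a simply connected region where $\zeta\neq0$, consider the harmonic potential
\begin{equation}
\Phi=\Re\,\zeta^n,\qquad n=\frac{2}{1+i\kappa},
\label{zetan}
\end{equation}
with $\kappa$ real and nonzero. The field $\eta=\vec x+\kappa\, e_x\times\vec x$ satisfies $\Lie_\eta\Phi=2\Phi$, and hence $\Lie_\eta\mathcal{E}_{ab}=2\mathcal{E}_{ab}$. At any point, the dilation about that point accounts for all of the right-hand side. Thus $(\xi,\omega)=(\eta(\gamma_t),\kappa e_x)$ is a local symmetry. Using \eqref{NewtF}, the quantity $\mathcal{V}=\eta\cdot p+\kappa S_x$ obeys
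\begin{equation}
\dot{\mathcal{V}}=2\big(\tfrac12M|\dot\gamma_t|^2-M\Phi\big)
\end{equation}
exactly, whatever the quadrupole moment.

The change in $\mathcal{V}$ is therefore twice the point-particle action. Over short times, the free trajectory minimizes that action among nearby paths with the same endpoints. A body which starts in the same state as a free particle, stays near it, and arrives at the same place and time can never arrive with a smaller $\mathcal{V}$.

The only Killing fields which preserve $\mathcal{E}_{ab}$ everywhere are the translations along $x$. Their conservation laws do not restrict $p_y$ or $p_z$, on which $\mathcal{V}$ depends. A local symmetry can thus exclude states which are arbitrarily close to the free one and which no true symmetry excludes.

\section{Net motion in general relativity}
\label{Sec:GR}

We now show that this does not happen, generically, in general relativity. Sect.~\ref{Sec:Laws} formulates the problem. Sects.~\ref{Sec:First}--\ref{Sec:Higher} eliminate the possible constraints in three steps, and Sect.~\ref{Sec:Summ} collects the results. Examples are given in Sect.~\ref{Sec:Ex}.

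\subsection{Generalized momentum and Killing transport}
\label{Sec:Laws}

Let the spacetime be smooth and four dimensional, with $R_{ab}=\Lambda g_{ab}$ and Weyl tensor $C$. A \emph{generator} at $x$ is a pair $\Xi=(\xi^a,\omega_{ab})$ with $\omega_{ab}$ antisymmetric. These are the data for a generalized Killing field \cite{Harte08}, and they form a ten-dimensional space $E_x$. For any tensor field $T$, let $\Lie_\Xi T$ be the usual expression for the Lie derivative at $x$, with $\nabla_a\xi_b$ replaced by $\omega_{ab}$. This derivation annihilates the metric and the volume form.

Killing fields are the parallel sections of the connection
\begin{equation}
\D_v\Xi=\big(\nabla_v\xi_b-v^a\omega_{ab},\ \nabla_v\omega_{cd}+R_{abcd}v^a\xi^b\big).
\end{equation}
Its curvature sends $\Xi$ to $(0,\pm\Lie_\Xi C_{abcd})$ \cite{Kostant,Geroch}. Also, the Ricci identity gives
\begin{equation}
\nabla_v(\Lie_\Xi T)=v^a\Lie_\Xi\nabla_aT+\Lie_{\D_v\Xi}T.
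\label{Leibniz}
\end{equation}
Set $\h_{-1}=E_x$ and
\begin{equation}
\h_k=\{\Xi:\ \Lie_\Xi\nabla^jC=0\ \text{for}\ 0\le j\le k\}.
\end{equation}
The local symmetries of \cite{HD} are the elements of $\h_0$.

Call a point \emph{regular} if $\dim\h_0,\ldots,\dim\h_{11}$ and the Petrov type are constant near it. In type N, also require that the principal null direction be either parallel throughout a neighborhood or not parallel at the point. Regular points form an open dense set. Near one, $\h_k=\h_{k+1}$ for some $k\le10$. Eq.~\eqref{Leibniz} then shows that $\h_k$ is preserved by $\D$, which is flat on it. The intersection of all the $\h_k$ thus consists exactly of the data of local Killing fields \cite{Nomizu}.

A body's momenta are encoded in $\Pm_\Xi=p_a\xi^a+\frac12S^{ab}\omega_{ab}$. When $\Xi$ is Killing, this is a \emph{Killing charge}. If $X$ is tangent to the 14-dimensional space of triples $(x,p,S)$, with spacetime projection $v$, define
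\begin{equation}
\F_\Xi(X)=X(\Pm_\Xi)-\Pm_{\D_v\Xi}.
\label{Fdef}
\end{equation}
This depends only on the value of $\Xi$ at $x$. It is the generalized force needed to move along $X$. The Mathisson-Papapetrou-Dixon equations state that the tangent to a body's trajectory satisfies \cite{Dixon74,HD}
\begin{equation}
\F_\Xi(X)=-\tfrac16\,J\cdot\Lie_\Xi C\quad\text{for all }\Xi.
\label{MPD}
\end{equation}
The trace-free quadrupole moment $J^{abcd}$ is an arbitrary tensor with Weyl symmetries, and the dot denotes full contraction.

A worldline must still be selected. By an \emph{algebraic spin supplementary condition}, we mean an 11-dimensional submanifold $\Sigma$ of triples on which the laws of motion determine the velocity. Precisely, $\F:T\Sigma\to E^*$ must be onto, and its one-dimensional kernel must project to a timelike direction $U$. Points $q\in\Sigma$ are called states.

The standard example is the Tulczyjew condition $S^{ab}p_b=0$, with $p$ future-directed timelike and $M^2=-p\cdot p$. For $w$ orthogonal to $p$, define
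\begin{align}
B_w&=\big(w_aS^{ab},\ 2w_{[a}p_{b]}\big)\in E_x,\\
h(w,v)&=M^2w\cdot v-\tfrac12w_aS^{ab}R_{becd}v^eS^{cd}.
\end{align}
Differentiating $w_aS^{ab}p_b$ shows that $X$ preserves the condition if and only if $h(w,v)+\F_{B_w}(X)=0$ for all $w$. The allowed pairs $(v,J)$ are thus the solutions of
\begin{equation}
h(w,v)=\tfrac16\,J\cdot\Lie_{B_w}C\quad\text{for all }w\perp p.
\label{vJ}
\end{equation}
This is the momentum-velocity relation \cite{ER}. We take $\Sigma$ to be the open set where $h$ has rank three and a timelike kernel, which includes all sufficiently small spins.

For any $\Sigma$, let $X_0$ span the kernel of $\F$ and have unit future-directed velocity $U$. Its integral curves are the \emph{free} trajectories, for which $J=0$. Choose a smooth local basis $J_1,\ldots,J_{10}$ of quadrupole moments, and vector fields $X_I$ on $\Sigma$ which solve \eqref{MPD} with $J=J_I$. Then solutions of
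\begin{equation}
\frac{dq}{ds}=X_0+\sum_{I\geq0}j^I(s)X_I
\label{control}
\end{equation}
describe bodies with $J=\sum_{I\ge1}j^IJ_I$. The control $j^0$ adjusts the duration. For small $j$, the worldline is timelike, and passing to proper time rescales $J$ by a factor $1+O(j)$.

\subsection{Constraints at first order}
\label{Sec:First}

Fix a free trajectory $q(s)$, $0\le s\le T$. Call a covector field $\lambda(s)$ along it \emph{adjoint} if $\lambda(\delta q)$ is constant for all linearized free solutions $\delta q$. The following criterion holds for any system of the form \eqref{control} on a manifold, and is proved in Appendix~\ref{App:Control}. Controls are smooth and compactly supported in $(0,T)$, and are measured in any fixed $C^r$ norm.

\begin{lemma}
\label{L1}
(i) Suppose that no nonzero adjoint covector annihilates all $X_I$ for all $s$. Then any point at a small distance $\delta$ from $q(T)$ can be reached from $q(0)$ with $\|j\|=O(\delta)$. Also, for each $\epsilon>0$, every point near $q(0)$ can be steered to every point near $q(T)$ with $\|j\|<\epsilon$.

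(ii) Suppose only that no nonzero adjoint covector annihilates all $X_I$ and all $[X_I,X_K]$ for all $s$. Then any point at a small distance $\delta$ from $q(T)$ can be reached from $q(0)$ with $\|j\|=O(\delta^{1/2})$.
\end{lemma}

We apply this on a level set of the Killing charges. For a Killing field $K$, \eqref{Fdef} gives $d\Pm_K=\F_K$. Since $\F$ is onto, the level sets are submanifolds of $\Sigma$, and by \eqref{MPD} all $X_I$ are tangent to them. It thus suffices to show that the adjoint covectors on $\Sigma$ which annihilate the relevant vectors all have the form $\F_K$.

A covector which annihilates $X_0$ equals $\F_\Xi$ for a unique generator $\Xi$. It annihilates the other $X_I$ exactly when $\Xi\in\h_0$. To see when it is adjoint, take a family of free trajectories with parameter $\tau$, so that $\F(\delta q)=\D_\tau\Pm$ and $\D_s\Pm=0$. Commuting the two derivatives produces the curvature of $\D$, which vanishes on $\h_0$. Hence
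\begin{equation}
\frac{d}{ds}\F_\Xi(\delta q)=\F_{\D_U\Xi}(\delta q).
\end{equation}
As $\F$ is onto, the adjoint covectors which annihilate all $X_I$ are precisely the $\F_\Xi$ with
\begin{equation}
\Lie_\Xi C=0,\qquad\D_U\Xi=0
\label{persist}
\end{equation}
along the worldline. We call such a local symmetry \emph{persistent}. These are the constraints on net motion at first order in $J$.

\subsection{Constraints at second order}
\label{Sec:Second}

Persistent symmetries need not be Killing, as we shall see in Sect.~\ref{Sec:pp}. We must therefore consider brackets. Adopt the Tulczyjew condition and work near a regular point where $C\ne0$.

Extend $\Xi\in\h_0$ to a local section of $\h_0$, and write $\chi_v=v^a\Lie_\Xi\nabla_aC$. By \eqref{Leibniz}, $\chi_v=-\Lie_{\D_v\Xi}C$. Let $X$ and $X'$ be combinations of the $X_I$, corresponding to $(v,J)$ and $(v',J')$. The one-form $\F_\Xi$ annihilates both. Taking the exterior derivative of \eqref{Fdef}, and again dropping the curvature of $\D$,
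\begin{align}
\F_\Xi([X,X'])&=\F_{\D_{v'}\Xi}(X)-\F_{\D_v\Xi}(X')\nonumber\\
&=\tfrac16\big(J\cdot\chi_{v'}-J'\cdot\chi_v\big).
\label{Goh}
\end{align}
Physically, one moment displaces the body by giving it hidden momentum \cite{Bobbing}, while the other acts in the displaced field. Newtonian bodies have no such mechanism.

Suppose that \eqref{Goh} vanishes for all solutions of \eqref{vJ}, and that the state satisfies
\begin{itemize}
\item[(G1)] The map $w\mapsto\Lie_{B_w}C$ is injective on $p^\perp$.
\end{itemize}
Every $v$ then occurs in \eqref{vJ} for some $J$. Moreover, $v=0$ is paired with every $J$ which is orthogonal to all $\Lie_{B_w}C$. Using the latter solutions in \eqref{Goh} shows that each $\chi_{v'}$ is one of the $\Lie_{B_w}C$. There is thus a linear map $W:T_x\to p^\perp$ with $\chi_v=\Lie_{B_{Wv}}C$. Substituting back and using \eqref{vJ}, we find that for all $v$ and $v'$,
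\begin{equation}
\chi_v=\Lie_{B_{Wv}}C,\qquad h(Wv,v')=h(Wv',v).
\label{Weq}
\end{equation}
The second condition we need is
\begin{itemize}
\item[(G2)] If $\Xi\in\h_0$ and $W$ satisfy \eqref{Weq}, then $W=0$.
\end{itemize}
When both hold, vanishing of \eqref{Goh} implies $\Xi\in\h_1$. Since octupolar forces couple to $\Lie_\Xi\nabla C$ \cite{HR}, brackets of quadrupoles then remove every constraint which an octupole could remove.

The tensor $\chi$ obeys the Bianchi identity, which makes \eqref{Weq} overdetermined. Appendix~\ref{App:Alg} uses this to prove:

\begin{lemma}
\label{L2}
Over every regular point with $C\neq0$, some state satisfies (G1) and (G2).
\end{lemma}

\subsection{Constraints from higher derivatives}
\label{Sec:Higher}

It remains to pass from $\h_1$ to the Killing fields. At a regular point, define
\begin{equation}
\A_k=\{\Lie_\Xi\nabla^kC:\ \Xi\in\h_{k-1}\}\cong\h_{k-1}/\h_k.
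\end{equation}
The dimensions of these spaces sum to at most ten. If $C\neq0$, then $\dim\A_0\ge4$, since there are at most six local symmetries \cite{HD}.

Elements of $\A_k$ are symmetric in their $k$ derivative indices. This is because commutators of derivatives involve only lower derivatives of the curvature, which $\Lie_\Xi$ annihilates. They also obey the Bianchi identity. Write $\iota_v$ for contraction of a derivative index with $v$. Applying \eqref{Leibniz} to sections of $\h_{k-1}$ shows that $\iota_v\A_k\subset\A_{k-1}$.

\begin{lemma}
\label{L3}
At a regular point with $C\ne0$, there is a timelike $U$ for which $\iota_U$ is injective on $\A_2$. For any such $U$, it is injective on every $\A_k$ with $k\ge2$. If $\dim\A_1\le2$, there is also a timelike $U$ for which it is injective on $\A_1$.
\end{lemma}

To prove this, first suppose that $\chi\in\A_k$ is nonzero, $k\geq1$, and $\iota_U\chi=0$ for a timelike $U$. The tensors $\iota_v\chi$ then span at least two dimensions. Otherwise, $\chi=n\otimes\cdots\otimes n\otimes\chi^0$ with $n\cdot U=0$, so $n$ is spacelike. The Bianchi identity would give $n_{[a}\chi^0_{bc]de}=0$ and $n^a\chi^0_{abde}=0$, which force $\chi^0=0$.

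Now suppose that $\iota_U$ has a kernel on $\A_k$ for all $U$ in an open set of timelike vectors. On a smaller set its rank is constant, so there is a smooth nonvanishing family $\chi(U)$ with $\iota_U\chi(U)=0$. Let $\chi'_v$ and $\chi''_v$ be its first and second derivatives in the direction $v$. Differentiation gives
\begin{equation}
\iota_U\chi'_v=-\iota_v\chi,\qquad\iota_U^2\chi'_v=0,\qquad\iota_U^2\chi''_v=2\iota_v^2\chi,
\end{equation}
where the last two equations apply for $k\geq2$. Choose $v_1,v_2$ so that $\iota_{v_1}\chi$ and $\iota_{v_2}\chi$ are independent. The first equation shows that $\chi,\chi'_{v_1},\chi'_{v_2}$ are independent, so $\dim\A_k\ge3$. Taking $k=1$ proves the last claim.

If $k=2$, choose $v$ with $\iota_v^2\chi\ne0$. Then $\chi''_v$ is a fourth independent element, since $\iota_U^2$ annihilates the other three. Also, $\iota_v\chi(U)$ is a nonvanishing family in $\A_1$ annihilated by $\iota_U$, so $\dim\A_1\ge3$. Altogether,
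\begin{equation}
\dim\A_0+\dim\A_1+\dim\A_2\ge4+3+4>10,
\end{equation}
which is impossible. Finally, if $\iota_U$ annihilated a nonzero element of $\A_k$ with $k>2$, suitable contractions would produce such an element of $\A_2$. This completes the proof.

Our last condition on the state is therefore
\begin{itemize}
\item[(G3)] $\iota_U$ is injective on $\A_2$, where $U$ is the free velocity.
\end{itemize}
Suppose that this holds along a free trajectory, and that a persistent symmetry lies in $\h_k$ there for some $k\geq1$. Differentiating $\Lie_\Xi\nabla^kC=0$ with \eqref{Leibniz} and \eqref{persist} gives $\iota_U\Lie_\Xi\nabla^{k+1}C=0$. Hence $\Xi\in\h_{k+1}$. By induction, $\Xi$ is Killing.

\subsection{Summarizing the relativistic constraints}
\label{Sec:Summ}

Let $\Sigma_*$ consist of the states over regular points at which either $C=0$ or (G1)--(G3) hold.

\begin{theorem}
\label{T1}
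In any smooth spacetime with $R_{ab}=\Lambda g_{ab}$, and with the Tulczyjew condition, $\Sigma_*$ is open and dense in $\Sigma$. Let $q(s)$, $0\le s\le T$, be a free trajectory with $q(0)\in\Sigma_*$. Assume that the Killing fields defined near its initial point extend to a neighborhood of its worldline, as is automatic for small $T>0$.

Then for each $r$, every state with the same Killing charges at a sufficiently small distance $\delta$ from $q(T)$ can be reached from $q(0)$ in a time close to $T$. The quadrupole moment is smooth, vanishes near both ends, and satisfies
\begin{equation}
\|J\|_{C^r}=O(\delta^{1/2}).
\label{bound}
\end{equation}
The exponent cannot be increased in general. It can, however, be replaced by $1$ on an open dense set of states over any region where $\dim\h_0$ exceeds the number of local Killing fields by at most two.
\end{theorem}

Each of (G1)--(G3) asserts that a linear map is injective. For (G2), its domain consists of the pairs $(\Xi\bmod\h_1,W)$. These maps vary smoothly over regular points, so $\Sigma_*$ is open.

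At a fixed point, the maps depend analytically on $(p,S)$ throughout the connected manifold defined by $S^{ab}p_b=0$. For (G3), represent $U$ by the $3\times3$ minors of $h$, which give a multiple of $p$ when $S=0$. Lemmas~\ref{L2} and \ref{L3} show that each map is injective somewhere. Each is therefore injective outside a proper analytic subset, and $\Sigma_*$ is dense.

Next, restrict the controls to an initial interval on which $q(s)\in\Sigma_*$. An adjoint covector which annihilates the $X_I$ and their brackets comes from a persistent symmetry, by Sect.~\ref{Sec:First}. That symmetry lies in $\h_1$ by Sect.~\ref{Sec:Second}, and is Killing by Sect.~\ref{Sec:Higher}. If $C=0$ near the point, every generator is already Killing. Lemma~\ref{L1}(ii) thus applies on the level set. The remaining free evolution is a local diffeomorphism of that level set, which gives \eqref{bound}.

Under the final hypothesis, $\dim\A_1\le2$. Then $\iota_U$ is generically injective on $\A_1$ as well, and the induction in Sect.~\ref{Sec:Higher} can start at $k=0$. Lemma~\ref{L1}(i) applies. Optimality is shown in Sect.~\ref{Sec:pp}, which will complete the proof.

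One consequence is a classification of conservation laws. Suppose that a function on $\Sigma$ is conserved for all small quadrupole moments. Every state in $\Sigma_*$ ends a short free trajectory in $\Sigma_*$, so the function is locally constant on the level sets there. \emph{Near each state in $\Sigma_*$, it is a function of the Killing charges.} No polynomial form or expansion in the spin has been assumed. This is consistent with \cite{CDV,Ramond}, where the moments are prescribed functions of the state.

\subsection{Example spacetimes}
\label{Sec:Ex}

The Kerr and pp-wave spacetimes illustrate the two exponents in Theorem~\ref{T1}.

\subsubsection{Motion in Kerr spacetimes}

Consider the region outside the horizon of a Kerr black hole with mass $\mu>0$ and $|a|\le\mu$. Use Boyer-Lindquist coordinates, and let $\varrho=r-ia\cos\theta$, so that $\Psi_2=-\mu/\varrho^3$. Let $e_0,\ldots,e_3$ be Carter's orthonormal frame, with $e_1\propto\partial_r$ and $e_2\propto\partial_\theta$.

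The closed conformal Killing-Yano tensor $f_{ab}$ has self-dual part proportional to $\varrho Z_{ab}$, where $Z_{ab}$ is the normalized principal bivector. With $K=\partial_t$ and a suitable normalization \cite{FKK},
\begin{equation}
\nabla_af_{bc}=2g_{a[b}K_{c]},\qquad K\cdot K=-1+2\mu\Re\,\varrho^{-1}.
\label{Kerr}
\end{equation}

Let $\Xi$ be persistent along any timelike curve with tangent $U$. Local symmetries preserve $\Psi_2$ and $Z_{ab}$ \cite{HD}, so $\Lie_\Xi\varrho=\Lie_\Xi f=0$. Differentiating the latter along the curve gives $U_{[b}\Lie_\Xi K_{c]}=0$. Thus
\begin{equation}
\Lie_\Xi K\ \text{is a multiple of}\ U.
\label{KU}
\end{equation}
We claim that $\Xi$ is Killing. Since $\D_U\Xi=0$, it is enough to show this at one point, and we may subtract Killing fields freely.

Suppose first that $a\ne0$ and the point is off the axis. Since $\xi^a\nabla_a\varrho=0$, the vector $\xi$ is spanned by $\partial_t$ and $\partial_\phi$, and we may set it to zero. Preservation of $Z_{ab}$ then gives
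\begin{equation}
\omega=\alpha\,e^0\wedge e^1+\beta\,e^2\wedge e^3.
\label{omegaK}
\end{equation}
Here $K=K^0e_0+K^3e_3$ with both components nonzero, so $\Lie_\Xi K=\pm\alpha K^0e_1\pm\beta K^3e_2$. This is spacelike unless $\alpha=\beta=0$. Eq.~\eqref{KU} therefore implies $\Xi=0$.

If $a=0$ or the point is on the axis, $K$ is timelike. By \eqref{Kerr}, $K\cdot\Lie_\Xi K=0$, so \eqref{KU} gives $\Lie_\Xi K=0$. Then $\Lie_\Xi\nabla f=0$, and hence $\Lie_\Xi\nabla\varrho=0$. On the axis with $a\ne0$, this says that $\xi^b\nabla_b\nabla_a\cos\theta=0$, so $\xi$ is tangent to the axis. In both cases, $\xi^a\nabla_ar=0$ now shows that $\xi$ is the value of a Killing field. Subtracting it leaves \eqref{omegaK}. The $\beta$ term is a rotational Killing field which fixes the point, and $\Lie_\Xi K=0$ forces $\alpha=0$.

This proves the claim. Sect.~\ref{Sec:First} made no use of the Tulczyjew condition, so Lemma~\ref{L1}(i) gives:

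\begin{theorem}
\label{T2}
Outside a Kerr black hole, take any algebraic spin supplementary condition and any free trajectory with $T>0$. Every state with the same Killing charges at a small distance $\delta$ from $q(T)$ can be reached from $q(0)$ with $\|J\|_{C^r}=O(\delta)$. Any function of the state which is conserved for all small quadrupole moments is locally a function of the Killing charges.
\end{theorem}

In particular, the candidate $\frac12S^{ab}f_{ab}$ considered in \cite{HD} can be conserved only if the supplementary condition itself fixes it in terms of those charges. Conditions which involve the velocity or auxiliary variables, such as $S^{ab}\dot\gamma_b=0$, are not covered by this statement.

For bound orbits, a standard recurrence argument \cite{Lobry} makes the result global. Use the Tulczyjew condition, work modulo time translations, and fix both the Killing charges and a bound $|J|<\epsilon$. Call a state \emph{recurrent} if its free trajectory returns arbitrarily close to it at arbitrarily late times.

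Let $q(0)$ be recurrent. Lemma~\ref{L1}(i) gives neighborhoods $O_-$ of $q(-1)$ and $O$ of $q(0)$ such that each state in $O_-$ can be steered to each state in $O$. By recurrence, $q(s)\in O_-$ for some $s>0$. The same is true for nearby initial states. All states near $q(0)$ can therefore reach one another. Mutual reachability thus has open equivalence classes among recurrent states, and any connected set of such states lies in one class.

Stable bound geodesics are quasiperiodic \cite{Carter}, and hence recurrent. When $a\ne0$, the generic ones with a given energy and axial angular momentum form a two-parameter family, labeled by the mass and the Carter constant. \emph{An arbitrarily weak quadrupole can transfer a body between any two orbits in a connected component of this family, with zero spin at the start and at the end.}

\subsubsection{Motion in pp-wave spacetimes}
\label{Sec:pp}

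With $\zeta$ and $n$ as in \eqref{zetan}, consider the vacuum pp-wave
\begin{equation}
ds^2=-2dx^+dx^-+(\Re\,\zeta^n)(dx^+)^2+dy^2+dz^2.
\end{equation}
The null vector $\ell=\partial_-$ is parallel, and
\begin{equation}
\eta=2x^-\partial_-+(y-\kappa z)\partial_y+(z+\kappa y)\partial_z
\end{equation}
is a homothety with $\Lie_\eta g=2g$. Along any timelike geodesic with proper time $s$, the quantity $\nu=-\ell\cdot U$ is constant. Define
\begin{equation}
\Xi=\big(\eta^a-s\ell^a/\nu,\ \nabla_{[a}\eta_{b]}+2U_{[a}\ell_{b]}/\nu\big).
\end{equation}
Using $\nabla_{(a}\eta_{b)}=g_{ab}$, $\nabla_a\nabla_b\eta_c=-R_{bcad}\eta^d$, and $R_{abcd}\ell^d=0$ shows that $\D_U\Xi=0$.

With all indices lowered, $\Lie_\eta\nabla^kC=2\nabla^kC$. Removing the dilation, the generator $(\eta^a,\nabla_{[a}\eta_{b]})$ acts on $\nabla^kC$ as multiplication by $2-(k+4)$. The translation along $\ell$ acts trivially. The remaining bivector is a boost which acts on $\ell_a$ with weight one, and on vectors orthogonal to $\ell$ and $U$ with weight zero.

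The Weyl tensor has weight two, so $\Lie_\Xi C=0$ and $\Xi$ is persistent. Its derivative splits as $\nabla C=T_2+T_3$ into parts of weights two and three, and $T_2\neq0$ because $\Psi_4\propto\zeta^{n-2}$ varies transversely. Hence $\Lie_\Xi\nabla C=-T_2\ne0$. \emph{Every timelike geodesic here carries a persistent symmetry which is not Killing.}

Generic spinless states in this spacetime belong to $\Sigma_*$, by Lemma~\ref{L3} and Appendix~\ref{App:Alg}. Along their free trajectories, $\F_\Xi$ is nonzero on the level set of the Killing charges, but annihilates every first-order response to $J$. Choose a function $\psi$ near $q(T)$ which is constant along free trajectories and has $d\psi=\F_\Xi$ at $q(T)$. For durations near $T$, a quadrupole moment changes $\psi$ by only $O(\sup|J|^2)$. Some states at distance $\delta$ therefore require $\sup|J|\geq c\,\delta^{1/2}$ with $c>0$, so \eqref{bound} is optimal.

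This example is the relativistic counterpart of Sect.~\ref{Sec:NewtEx}. There, the second-order effect had a fixed sign. Here, hidden momentum allows both signs.

\section{Conclusion}

Local symmetries give all universal constraints on quadrupolar forces and torques at an instant \cite{HD}. We have found that for generic states in any vacuum spacetime, only the Killing symmetries among them constrain small net changes. The others can make a maneuver more costly, changing the required moment from $O(\delta)$ to $O(\delta^{1/2})$, but cannot prevent it. In the Kerr exterior, even that penalty is absent.

These results are exact for the test-body laws of motion truncated at quadrupolar order. We have not constructed a material which realizes a given $J(s)$. Also, effects quadratic in $J$ scale with a body's size in the same way as hexadecapolar effects, so a real spacecraft which relies on them would have to control its higher moments too. That concern does not arise for the first-order maneuvers of Theorem~\ref{T2}. Outside the Kerr family, we have not classified what happens for states which are not in $\Sigma_*$.

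\appendix

\section{Reaching nearby states}
\label{App:Control}

This appendix proves Lemma~\ref{L1}. The criterion is known \cite{AS}, but a direct argument with oscillating controls supplies the estimates which we need.

Let $\varphi_s$ be the flow of $X_0$, and write a solution of \eqref{control} as $\varphi_s(y(s))$. Then $\dot y=j^IY_I(s)$, where $Y_I(s)=\varphi_s^*X_I$. In coordinates centered on $q(0)$, the endpoint is $y(T)=G(j)=G_1+G_2+O(j^3)$, with
\begin{align}
G_1&=\int_0^Tj^I(s)Y_I(s)\,ds,\\
G_2&=\int_0^T\!ds\!\int_0^s\!ds'\,j^I(s)j^K(s')\,\big(Y_K(s')\cdot\partial\big)Y_I(s).
\end{align}
All fields here are evaluated at the origin, and adjoint covectors become constant covectors there. The image $V$ of $G_1$ is the span of the $Y_I(s)$. Fix a linear right inverse $R$ from $V$ to the controls.

In case (i), $V$ is the whole tangent space. The implicit function theorem applied to $y\mapsto G(Ry)$, with the initial point as a parameter, gives both claims.

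In case (ii), choose distinct times $s_\alpha\in(0,T)$ and indices $I_\alpha,K_\alpha$ so that the brackets $[Y_{I_\alpha},Y_{K_\alpha}](s_\alpha)$ form a basis modulo $V$. Take bump functions $\phi_\alpha$ with disjoint supports near $s_\alpha$ and $\int\phi_\alpha^2ds=1$. If the supports are narrow enough, the vectors
\begin{equation}
b_\alpha=\int\phi_\alpha^2\,[Y_{I_\alpha},Y_{K_\alpha}]\,ds
\end{equation}
are still a basis modulo $V$. For real $c_\alpha$, let $j(c)$ have only the components
\begin{equation}
j^{I_\alpha}=\sqrt\Omega\,\phi_\alpha\cos\Omega s,\qquad j^{K_\alpha}=\sqrt\Omega\,c_\alpha\phi_\alpha\sin\Omega s
\end{equation}
on the support of $\phi_\alpha$. Integration by parts shows that as $\Omega\to\infty$, $G_1(j(c))$ decays faster than any power of $\Omega$, while $G_2(j(c))\to\frac12\sum c_\alpha b_\alpha$.

The corrected control $\tilde\jmath(c)=j(c)-RG_1(j(c))$ has the same limit for $G_2$, and has $G_1=0$. Since $G_2(\tilde\jmath(c))$ is a polynomial of degree at most two in $c$, the convergence is $C^1$ on bounded sets. For $y\in V$, define
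\begin{equation}
H(y,c)=\epsilon^{-2}G\big(\epsilon\tilde\jmath(c)+\epsilon^2Ry\big).
\end{equation}
At fixed $\Omega$, this tends in $C^1$ to $y+G_2(\tilde\jmath(c))$ as $\epsilon\to0$.

Fix a large $\Omega$. For all small $\epsilon$, $H$ is then $C^1$-close on the unit ball to the isomorphism $(y,c)\mapsto y+\frac12\sum c_\alpha b_\alpha$. Its image contains a ball about the origin whose radius is independent of $\epsilon$. Controls of size $O(\epsilon)$ thus cover a ball of radius proportional to $\epsilon^2$, which proves (ii).

\section{The Bianchi identity and the Petrov classification}
\label{App:Alg}

This appendix proves Lemma~\ref{L2}. In the rest frame $\hat p=p/M$, the Weyl tensor is a complex, symmetric, trace-free $3\times3$ matrix $\Cm$ \cite{Exact}. Changes of frame conjugate it by elements of $SO(3,\mathbb{C})$. A rotation about $w$ changes it by $[w\times,\Cm]$, and a boost along $w$ by $\pm i$ times this. For both $\chi=\nabla C$ and $\chi=\Lie_\Xi\nabla C$, the Bianchi identity reads
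\begin{equation}
\chi_k{}^{kj}=0,\qquad\chi_0{}^{ij}=\pm i\,\epsilon^{ikl}\chi_k{}^{lj}.
\label{Bianchi}
\end{equation}

In all states used below, $h$ is nondegenerate on $p^\perp$ and $h(w,\hat p)=0$. Eq.~\eqref{Weq} then gives $W\hat p=0$, so $\chi_0=0$. By \eqref{Bianchi}, $\chi_{kij}$ is totally symmetric.

\subsection{Types I, II, III, and D}

Take $S=0$. Then $B_w$ is a pure boost, $W$ is a real symmetric matrix, and
\begin{equation}
\chi_{kij}\propto W_{kl}\big(\epsilon_{ilm}\Cm_{mj}+\epsilon_{jlm}\Cm_{mi}\big).
\end{equation}
Contracting with $\epsilon_{nki}$ must give zero, so
\begin{equation}
2W\Cm+\Cm W=2(\tr W)\Cm+\tr(W\Cm)\,\mathbf{1}.
\end{equation}
The antisymmetric and symmetric parts of this are
\begin{equation}
[W,\Cm]=0,\qquad3W\Cm=2(\tr W)\Cm+\tr(W\Cm)\,\mathbf{1}.
\label{WC}
\end{equation}

In types I, II, and III, $\Cm$ has finitely many eigendirections. The elements of $SO(3,\mathbb{C})$ which make a given direction real form a nowhere dense set. We can therefore choose $\hat p$ so that $\Cm$ has no real eigenvector.

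If $[w\times,\Cm]=0$ for a real $w\ne0$, then $w$ would be such an eigenvector. This proves (G1). A simple eigenvalue of $W$ would also supply one, so $W=c\mathbf{1}$. The second equation in \eqref{WC} becomes $3c\,\Cm=6c\,\Cm$, which proves (G2).

In type D, $\Cm\propto\mathbf{1}-3z\otimes z$ with $z\cdot z=1$. Choose $\hat p$ so that $z$ is not proportional to a real vector. If $w\times$ commutes with $\Cm$, then $z$ is one of its eigenvectors. For $w\neq0$, the only non-null ones are multiples of $w$, so (G1) holds.

Similarly, $Wz=cz$, and reality of the symmetric matrix $W$ gives $W\bar z=c\bar z$. Let $e$ be the real unit vector orthogonal to $z$ and $\bar z$. In the basis $(z,z\times e,e)$, we have $W=\operatorname{diag}(c,c,c')$ and $\Cm\propto\operatorname{diag}(-2,1,1)$. The last two diagonal entries of \eqref{WC} give $c'=0$ and $c=0$, proving (G2).

\subsection{Type N}

Here $\Cm=\Psi\,m\otimes m$, where $m=(e_1+ie_2)/\sqrt2$. Let $e=e_1\times e_2$. Since the type is constant near the point,
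\begin{equation}
\nabla_v\Cm=\Psi\big[\alpha_0(v)\,m\otimes m+\beta_0(v)(m\otimes e+e\otimes m)\big]
\label{typeN}
\end{equation}
for complex one-forms $\alpha_0$ and $\beta_0$. The principal null direction is parallel along $v$ exactly when $\beta_0(v)=0$. Eq.~\eqref{Bianchi} implies that
\begin{equation}
\beta_0(m)=0,\qquad\alpha_0(m)=-\beta_0(e)=\pm\beta_0(\hat p).
\label{background}
\end{equation}

Take a small spin $S$ along $e$. As $\Cm e=0$, only the cosmological constant corrects $h$:
\begin{equation}
h(w,v)=M^2w\cdot v+\tfrac13\Lambda S^2\,w_\perp\cdot v_\perp,
\label{hN}
\end{equation}
where $\perp$ denotes projection onto the span of $e_1$ and $e_2$. The translational part of $B_w$ is $S\,e\times w$. Using $i\,w\times m=(e\cdot w)m-(m\cdot w)e$, the tensor $\Lie_{B_w}C$ has the form \eqref{typeN}, up to a factor $\pm M$, with coefficients
\begin{equation}
\begin{aligned}
\alpha&=2e\cdot w+\sigma\alpha_0(e\times w),\\
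\beta&=-\big[1-i\sigma\beta_0(\bar m)\big]\,m\cdot w.
\end{aligned}
\label{ab}
\end{equation}
Here $\sigma=\pm S/M$, and we have used $e\times w=i(m\cdot w)\bar m-i(\bar m\cdot w)m$ and \eqref{background}. This map is injective at $\sigma=0$, so (G1) holds for small $\sigma$.

Setting $w=Wv$ turns $\alpha$ and $\beta$ into the one-forms which describe $\chi$. Total symmetry of $\chi_{kij}$ requires
\begin{equation}
\beta(m)=\beta(e)=\alpha(m)=0,\qquad\alpha(e)=\beta(\bar m).
\label{sym}
\end{equation}
By regularity, there are two cases.

First, suppose that $\beta_0$ vanishes near the point, as it does for pp-waves. The self-dual part of $\nabla C$ is then a one-form times that of $C$. For $\Xi\in\h_0$, the same is true of $\Lie_\Xi\nabla C$, so $\beta=0$. Taking $S=0$ and any $\hat p$, we have $m\cdot Wv=0$ for all $v$. Since $W$ is real and symmetric, $W=c\,e\otimes e$. The last equation in \eqref{sym} gives $c=0$.

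Second, suppose that $\beta_0\ne0$ at the point. Choose $\hat p$ with $\beta_0(\hat p)\ne0$, and take $\sigma$ small but nonzero. From $\beta(m)=\beta(e)=0$, we obtain $m\cdot Wm=m\cdot We=0$. Eqs.~\eqref{Weq} and \eqref{hN} then give $e\cdot Wm=0$. Hence $Wm=cm$ and $We=c'e$. Now
\begin{equation}
0=\alpha(m)=-i\sigma c\,\alpha_0(m),
\end{equation}
and $\alpha_0(m)\ne0$ by \eqref{background}. Thus $c=0$, so $\beta(\bar m)=0$, and $\alpha(e)=2c'$ must vanish as well. In both cases $W=0$, which proves (G2) and completes the proof of Lemma~\ref{L2}.

\end{document}
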